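\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Krein-Type Resolvent Formulas and Weyl Asymptotics]
{Krein-Type Resolvent Formulas and Weyl Asymptotics for Generalized Robin
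Boundary Conditions on Lipschitz and Rougher Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic size of the boundary term in Krein's formula for
generalized Robin and Dirichlet Schr\"odinger operators. Its singular values
obey a Weyl law on every bounded Lipschitz domain in $\R^n$, $n\ge2$, and
indeed on every bounded NTA domain, of finite or infinite surface area. We
prove the corresponding sharp lower bound on all bounded open sets. When the
inner Minkowski content equals the perimeter, we characterize the case of
equality.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper takes up the principal result of Gesztesy and Mitrea
\cite[Theorem 4.16]{GM08}. For a bounded Lipschitz domain $\Om\subset\R^n$ and
a class of compact, possibly nonlocal, boundary operators $\Theta$, they
established the Krein-type formula
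\begin{equation}\label{1.1}
(H_\Theta-z)^{-1}-(H_D-z)^{-1}
=\big[\ga_N(H_D^*-\overline z)^{-1}\big]^*M_\Theta(z)
\big[\ga_N(H_D-z)^{-1}\big].
\end{equation}
Here $H_\Theta$ and $H_D$ are the generalized Robin and the Dirichlet
realizations of $-\Delta+V$, and $M_\Theta(z)$ is the Robin-to-Dirichlet map.
We denote the operator in \eqref{1.1} by $K(z)$. Later work extended the
identity to all self-adjoint realizations on Lipschitz domains
\cite{BM14}, \cite{BGM} and to abstract boundary spaces \cite{Po16}.

The size of $K(z)$, on the other hand, has been determined only on more
regular domains. Birman \cite{Bi62} estimated its singular values $s_j$ by
$Cj^{-2/(n-1)}$ for $C^2$-boundaries. Asymptotics in the smooth case are due
to Grubb \cite{Gr74} and to Birman and Solomyak \cite{BS79}. Variational
problems of this kind on piecewise smooth domains were studied by Suslina
\cite{Su99}. The closest result known to us is that of Grubb \cite{Gr14}, who
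reached $B^{3/2}_{p,2}$-boundaries, a class containing $C^{3/2+\eps}$.

Our principal new result is that, under the hypotheses of \cite{GM08} and far
beyond them, \eqref{1.1} is accompanied by the Weyl law
\begin{equation}\label{1.2}
\lim_{j\to\infty}j\,s_j(K(z))^{(n-1)/2}=c_n\cH^{n-1}(\dOm),\qquad
c_n=\frac{v_{n-1}}{(2\sqrt2\,\pi)^{n-1}},
\end{equation}
where $v_{n-1}$ is the volume of the unit ball in $\R^{n-1}$. It holds on
every bounded Lipschitz domain, for all compact $\Theta$ and all complex
$V\in L^\infty(\Om)$. In fact, it holds on every bounded nontangentially
accessible (NTA) domain, with both sides allowed to be infinite. For those
domains we also find the exact order of the singular values when the boundary
is fractal or $\Theta$ is not compact. On an arbitrary bounded open set we
prove the inequality ``$\ge$'' in \eqref{1.2}, with the lower limit on the left
and the perimeter on the right. If the inner Minkowski content equals the
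perimeter, we give a necessary and sufficient condition for equality.

Section \ref{s2} sets up \eqref{1.1} on open sets and reduces the study of
$K(z)$ to the embedding of harmonic $H^1$-functions into $L^2$. Sections
\ref{s3} and \ref{s4} bound the singular values of this embedding from below
and from above. The principal results are in Section \ref{s5}. The required
facts on sets of finite perimeter are proved in Appendix \ref{sA}.

We close with our notation. Scalar products are linear in the second factor.
The norm in $L^2(B)$ is $\|\cdot\|_B$, and $\|\cdot\|$, $(\cdot,\cdot)$ refer
to $L^2(\Om)$ unless the context indicates otherwise. We put
\[
[u]_h^2=\|u\|^2+h^2\|\nabla u\|^2,\qquad
d(x)=\dist(x,\R^n\setminus\Om),\qquad \Om_r=\{x\in\Om\,|\,d(x)<r\}.
\]
The perimeter of $\Om$ is $P=|\nabla\chi_\Om|(\R^n)\in(0,\infty]$, and
$\cH^{n-1}$ is Hausdorff measure. We say that \emph{$k$ conditions ensure} an
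inequality if it holds on a subspace of codimension at most $k$. For a bounded
operator $T$, we let $\cN(\lambda;T)\le\infty$ be the least number of
conditions ensuring $\|Tf\|\le\lambda\|f\|$. Equivalently, it is the supremum
of the dimensions of subspaces on which $\|Tf\|>\lambda\|f\|$ for $f\ne0$. For
compact $T$ it counts the singular values exceeding $\lambda$. Finally,
$a\approx b$ means that $a/b$ lies between two positive constants.

\section{Generalized Robin Boundary Conditions on Bounded Open Sets}\label{s2}

The following is assumed throughout the paper.

\begin{hypothesis}\label{h2.1}
Let $n\ge2$, and let $\Om\subset\R^n$ be nonempty, bounded, and open.
\end{hypothesis}

As boundary space we use $\cX=\{u\in H^1(\Om)\,|\,\Delta u=0\}$, with the
scalar product of $H^1(\Om)$. One has $H^1(\Om)=\cX\dotplus H^1_0(\Om)$, and
the summands are orthogonal with respect to $(\nabla\cdot,\nabla\cdot)$. Let
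$\ga_D$ be the bounded projection onto $\cX$ along $H^1_0(\Om)$, and let
$J\colon\cX\to L^2(\Om)$ be the embedding. For $u\in H^1(\Om)$ with
$\Delta u\in L^2(\Om)$, define $\ga_Nu\in\cX$ by
\begin{equation}\label{2.1}
(\ga_Dw,\ga_Nu)_\cX=(\nabla w,\nabla u)+(w,\Delta u),\quad w\in H^1(\Om).
\end{equation}
This is consistent because the right-hand side vanishes for $w\in H^1_0(\Om)$.

\begin{hypothesis}\label{h2.2}
Let $V\in L^\infty(\Om)$ be complex-valued. Let
$\Theta=\Theta_0+\Theta_1$, where $\Theta_0,\Theta_1\in\cB(\cX)$,
$\re\Theta_0\ge0$, and $\Theta_1$ is compact.
\end{hypothesis}

By compactness,
$|(\ga_Du,\Theta_1\ga_Du)_\cX|\le\eps\|u\|_{H^1}^2+C_\eps\|u\|^2$ for every
$\eps>0$. Hence the form
\[
a_\Theta(w,u)=(\nabla w,\nabla u)+(w,Vu)+(\ga_Dw,\Theta\ga_Du)_\cX
\]
is closed and sectorial on $H^1(\Om)$. The associated operator $H_\Theta$ acts
as $-\Delta+V$ on those $u\in H^1(\Om)$ for which $\Delta u\in L^2(\Om)$ and
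$(\ga_N+\Theta\ga_D)u=0$. We put $H_D=-\Delta_D+V$, where $-\Delta_D$ is the
Dirichlet Laplacian. \emph{From now on $z$ is a fixed point in the resolvent
sets of both $H_\Theta$ and $H_D$}, and
$K(z)=(H_\Theta-z)^{-1}-(H_D-z)^{-1}$.

The form $a_\Theta-z$ defines an isomorphism of $H^1(\Om)$ onto its adjoint
space. So for $g\in\cX$ the problem $(-\Delta+V-z)u=0$,
$(\ga_N+\Theta\ga_D)u=g$ has a unique solution $u\in H^1(\Om)$, and we set
$M_\Theta(z)g=\ga_Du$.

The next identity is an instance of the abstract Krein formulas (cf.\
\cite{Po16}). We prove it because we need the accompanying factorization.

\begin{theorem}\label{t2.3}
Assume Hypothesis \ref{h2.2}. Then \eqref{1.1} holds on $L^2(\Om)$. Moreover,
\begin{equation}\label{2.2}
K(z)=SJM_\Theta(z)J^*S',\qquad M_\Theta(z)^{-1}=I+\Theta+J^*TJ,
\end{equation}
where $S,S',T\in\cB(L^2(\Om))$, the operators $S,S'$ are invertible, and
$S-I$, $S'-I$ are compact.
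\end{theorem}

\begin{proof}
Put $W=V-z$, $R=(H_D-z)^{-1}$, $S=I-RW$, and $S'=I-WR$. The operator $R$ is
compact. By the resolvent identity, $S^{-1}=I+(-\Delta_D)^{-1}W$ and
$(S')^{-1}=I+W(-\Delta_D)^{-1}$. For $\varphi\in\cX$, the function
$u=SJ\varphi$ is the unique $H^1$-solution of $(-\Delta+W)u=0$ with
$\ga_Du=\varphi$. For $\psi\in\cX$, \eqref{2.1} gives
\[
(\psi,\ga_Nu)_\cX=(\nabla\psi,\nabla\varphi)+(\psi,WSJ\varphi).
\]
This is the second formula in \eqref{2.2}, with $T=WS-I$.

Likewise $(\psi,\ga_NRf)_\cX=(\psi,WRf-f)$, that is, $\ga_NR=-J^*S'$. The same
computation for $\overline V,\overline z$ yields $[\ga_NR^*]^*=-SJ$. Now
$u=K(z)f$ solves $(-\Delta+W)u=0$ and $(\ga_N+\Theta\ga_D)u=-\ga_NRf$. Thus
$u=SJ\ga_Du=-SJM_\Theta(z)\ga_NRf$, which proves \eqref{1.1} and \eqref{2.2}.
\end{proof}

\begin{remark}\label{r2.4}
If $\Om$ is Lipschitz, the trace identifies $\cX$ with $H^{1/2}(\dOm)$, and
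the Riesz map identifies it with $H^{-1/2}(\dOm)$. Then $\ga_D$, $\ga_N$,
$\Theta$, $M_\Theta(z)$ become the corresponding operators of \cite{GM08}.
Every boundary operator of \cite{GM08} satisfies Hypothesis \ref{h2.2}, and
those in \cite[Theorems 4.15, 4.16]{GM08} are compact by \cite[(4.3)]{GM08}.
Furthermore, $\ga_NR=\ga_N(-\Delta_D)^{-1}S'$ maps boundedly into $L^2(\dOm)$
by \cite[Lemma 3.5]{GM08}, and $M_\Theta(z)$ is bounded on $L^2(\dOm)$. So in
this case \eqref{1.1} may be read with $L^2(\dOm)$ as boundary space.
\end{remark}

For measurable $B\subseteq\Om$ we introduce
\[
N(h;B)=\cN(h;\chi_BJ),\qquad N(h)=N(h;\Om).
\]

\begin{lemma}\label{l2.5}
Assume Hypothesis \ref{h2.2}. Then $K(z)$ is compact if and only if $J$ is.
In that case there are $c,C,k>0$ such that, for all $h>0$,
\begin{equation}\label{2.3}
N(Ch)-k\le\cN(h^2;K(z))\le2N(ch).
\end{equation}
If $\Theta$ is compact as well, then for each $\eps\in(0,1)$ there is a $k$
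such that
\begin{equation}\label{2.4}
N((1+\eps)h)-k\le\cN(h^2;K(z))\le N((1-\eps)h)+2N(h/\eps)+k.
\end{equation}
\end{lemma}

\begin{proof}
If $K(z)$ is compact, so is the resolvent of $H_\Theta$. Then its form domain
$H^1(\Om)$ embeds compactly into $L^2(\Om)$ \cite[Theorem VI.3.3]{Ka80}, and
$J$ is compact. The converse, and the upper bound in \eqref{2.3}, follow from
\eqref{2.2} and the Ky Fan inequality for products.

Let $J$ be compact. By \eqref{2.2}, $M_\Theta(z)$ differs by a compact
operator from $M_0=(I+\Theta_0)^{-1}$, and
$\re M_0\ge c_0=\|I+\Theta_0\|^{-2}$. Given $\delta\in(0,c_0)$, we may
therefore write $K(z)$ as a finite rank operator plus
\[
(I+E_1)J(M_0+E_2)J^*(I+E_3),\qquad \|E_i\|\le\delta.
\]
The outer factors change singular values by a factor between $(1-\delta)^2$
and $(1+\delta)^2$. Also,
$\|J(M_0+E_2)J^*f\|\,\|f\|\ge(c_0-\delta)\|J^*f\|_\cX^2$. This gives the
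lower bound in \eqref{2.3}.

For compact $\Theta$ we take $\Theta_0=0$, so that $M_0=I$ and $c_0=1$, and
obtain the lower bound in \eqref{2.4}. The upper bound follows, for small
$\delta$, from
\[
\cN(\lambda;JJ^*+JE_2J^*)\le N\big((1-\delta^{1/2})^{1/2}\lambda^{1/2}\big)
+2N\big(\delta^{-1/4}\lambda^{1/2}\big). \qedhere
\]
\end{proof}

\section{Lower Bounds for the Embedding of Harmonic Functions}\label{s3}

No regularity of $\Om$ is used in this section. We produce harmonic functions
from localized approximate solutions of $(\mu-\Delta)w=0$.

\begin{lemma}\label{l3.1}
Let $w\in H^1(\Om)$, $\Delta w\in L^2(\Om)$, $\mu>0$, and $v=\ga_Dw$. Then
\[
\|\nabla v\|\le\|\nabla w\|,\qquad
\|v\|\ge\|w\|-\mu^{-1}\|(\mu-\Delta)w\|.
\]
\end{lemma}

\begin{proof}
The first inequality is Dirichlet's principle. The function
$u=w-(\mu-\Delta_D)^{-1}(\mu-\Delta)w$ satisfies $\Delta u=\mu u$,
$\ga_Du=v$, and $\|u-w\|\le\mu^{-1}\|(\mu-\Delta)w\|$. Hence
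$v=u+\mu(-\Delta_D)^{-1}u$. Since $(-\Delta_D)^{-1}\ge0$, this gives
$\|v\|\ge\|u\|$.
\end{proof}

By an \emph{$r$-cube} we mean a cube $rj+(-r,r)^n$ with $j\in\Z^n$.

\begin{lemma}\label{l3.2}
Let $\alpha>0$ and $0<r\le1$. Suppose that $m$ distinct $r$-cubes $Q$ satisfy
$|Q\cap\Om|\ge\alpha r^n$ and $|Q\setminus\Om|\ge\alpha r^n$. Then
$N(cr)\ge cm$, where $c=c(n,\alpha)\in(0,1]$.
\end{lemma}

\begin{proof}
Let $L\ge4\sqrt n$ be an integer. Select at least $L^{-n}m$ of the cubes,
denoted $Q_i$, whose centers are congruent modulo $Lr\Z^n$. For $a=(a_i)$ put
\[
\phi=\sum_i a_i\chi_{Q_i\setminus\Om},\qquad
\psi=\sum_i a_i\chi_{Q_i\cap\Om},\qquad
w=(r^{-2}-\Delta_{\R^n})^{-1}\phi.
\]
The resolvent has the kernel $r^{2-n}g(|x-y|/r)$, where $g$ is positive,
decreasing, and exponentially decaying. For $L=L(n,\alpha)$ large, Schur's
test gives
\[
\re(\psi,w)\ge r^{n+2}\Big(\alpha^2g(2\sqrt n)
-4^n\sum_{j\in\Z^n\setminus\{0\}}g(L|j|/2)\Big)|a|^2\ge cr^{n+2}|a|^2.
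\]
Both $\|\psi\|$ and $\|\phi\|_{\R^n}$ are at most $(2r)^{n/2}|a|$. Therefore
$\|w\|\ge cr^{2+n/2}|a|$, while
$\|\nabla w\|\le r\|\phi\|_{\R^n}\le Cr^{1+n/2}|a|$. Since
$(r^{-2}-\Delta)w=0$ in $\Om$, Lemma \ref{l3.1} shows that $v=\ga_Dw$
satisfies $\|v\|>cr\|v\|_{H^1}$ whenever $a\ne0$.
\end{proof}

In the sequel $Z=(0,1)^{n-1}\times(-1,1)$ and $Z^+=(0,1)^n$.

\begin{lemma}\label{l3.3}
Let $P<\infty$ and $0<\delta<1/4$. For all sufficiently small $h$ there is a
subspace $E_h\subset\cX$ such that, with $C=C(n)$,
\begin{equation}\label{3.1}
\dim E_h\ge(1-C\delta)c_nPh^{1-n},\qquad
h\|v\|_{H^1}\le(1-\delta/2)\|v\|,\quad v\in E_h.
\end{equation}
Moreover, there is a linear extension map
$E_h\ni v\mapsto\widetilde v\in H^1(\R^n)$ with
\begin{equation}\label{3.2}
\|\widetilde v\|_{\R^n}+h\|\nabla\widetilde v\|_{\R^n}\le C_\delta\|v\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=1-\delta$. Choose a real $\phi\in C_0^\infty((0,1)^{n-1})$ with
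$\sum_{j\in\Z^{n-1}}\phi(x'+\ell j)^2=1$, and $\zeta\in C_0^\infty((-1,1))$
with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/2,1/2]$. For large $k$ let
$\mu=\delta k^2$, and let $\cW\subset C_0^\infty(Z)$ consist of the functions
\[
w=\phi(x')\zeta(x_n)u,\qquad
u=\sum_{\xi\in(2\pi/\ell)\Z^{n-1},\ |\xi|\le k}
a_\xi e^{i\xi\cdot x'}e^{-(|\xi|^2+\mu)^{1/2}x_n}.
\]
Then $(\mu-\Delta)u=0$. On $G=(0,\ell)^{n-1}\times(0,\infty)$ the summands are
orthogonal, and so are their gradients. Hence
\[
\|\nabla u\|_G^2\le(2+\delta)k^2\|u\|_G^2,\qquad
\|u\|_{G\cap\{x_n>1/2\}}\le e^{-\sqrt\mu/2}\|u\|_G.
\]
Integrating a periodic function against $\phi^2$ gives its integral over a
period cell. So, as $k\to\infty$ and uniformly in $u$,
\begin{gather*}
\|w\|_{Z^+}=(1+o(1))\|u\|_G,\qquad
\|(\mu-\Delta)w\|_{Z^+}\le O(k)\|u\|_G,\\
\|\nabla w\|_{Z^+}\le\big((2+\delta)^{1/2}k+O(1)\big)\|u\|_G.
\end{gather*}
Put $\beta=(2+2\delta)^{1/2}k$. Fix $k\ge1$ so large that
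$\dim\cW\ge(1-\delta)v_{n-1}(\ell k/2\pi)^{n-1}$ and that, for $D=Z^+$ and
$0\ne w\in\cW$,
\begin{equation}\label{3.3}
\|\nabla w\|_D<\beta\|w\|_D,\quad
\|(\mu-\Delta)w\|_D<\delta\mu\|w\|_D,\quad
\|w\|_{H^1(Z)}<C_\delta\|w\|_D.
\end{equation}
Since $\dim\cW<\infty$, \eqref{3.3} persists for every $D\subset Z$ with
$|D\triangle Z^+|$ sufficiently small.

Let $r=\beta h/(1-2\delta)$, and take the similarities
$\Phi_1,\dots,\Phi_{m(r)}$ of Lemma \ref{lA.1}. For small $h$, \eqref{3.3}
applies to all $D=Z\cap\Phi_i^{-1}(\Om)$. Consider
$w=\sum_iw_i\circ\Phi_i^{-1}$ with $w_i\in\cW$, and let $v=\ga_Dw$. The
summands have disjoint supports. By Lemma \ref{l3.1}, with $\mu r^{-2}$ in
place of $\mu$,
\[
h\|\nabla v\|\le h\|\nabla w\|\le(1-2\delta)\|w\|,\qquad
\|v\|\ge(1-\delta)\|w\|.
\]
These $v$ form a space $E_h$ of dimension $m(r)\dim\cW$, and \eqref{3.1}
follows from $r^{n-1}m(r)\to P$. Finally, let $\widetilde v$ be the sum of $w$
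and the zero extension of $v-w\in H^1_0(\Om)$. Then \eqref{3.2} follows from
$\|\nabla(v-w)\|\le\|\nabla w\|$, the last inequality in \eqref{3.3}, and
$h\le r$.
\end{proof}

\begin{corollary}\label{c3.4}
One has $\liminf_{h\downarrow0}h^{n-1}N(h)\ge c_nP$, whether or not $P$ is
finite.
\end{corollary}

\begin{proof}
For $P<\infty$ use Lemma \ref{l3.3}. For $P=\infty$ use Lemmas \ref{l3.2} and
\ref{lA.3}.
\end{proof}

\section{Upper Bounds and a Nonconcentration Condition}\label{s4}

The sharp upper bound involves one geometric and one analytic condition.

\begin{hypothesis}\label{h4.1}
Assume that $P<\infty$ and that $|\Om_r|/r\to P$ as $r\downarrow0$.
\end{hypothesis}

For measurable $B\subseteq\Om$, let $\fn(h,\eps;B)$ be the least number of
conditions on $u\in H^1(\Om)$ that ensure $\|u\|_B^2\le\eps[u]_h^2$. This is
the total multiplicity of the negative spectrum of
$-h^2\Delta_N+1-\eps^{-1}\chi_B$, where $-\Delta_N$ is the Neumann Laplacian.
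The \emph{nonconcentration condition} reads
\begin{equation}\tag{NC}\label{NC}
\lim_{h,\eta\downarrow0}h^{n-1}\fn(h,\eps;\Om_{\eta h})=0
\quad\text{for every }\eps>0.
\end{equation}

We begin with two estimates on sets of small measure. The first shows that
\eqref{NC} follows from $|\Om_r|=O(r)$ and the Sobolev inequality
\begin{equation}\label{4.1}
\|u\|_{L^{n/(n-1)}(\Om)}\le C\|u\|_{W^{1,1}(\Om)},\quad u\in W^{1,1}(\Om).
\end{equation}

\begin{lemma}\label{l4.2}
If \eqref{4.1} holds, then $\fn(h,\eps;B)\le C_\eps|B|h^{-n}$ for
$h,\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Applying \eqref{4.1} to $|u|^2$ and using H\"older's inequality gives Nash's
inequality $\|u\|^{1+2/n}\le C\|u\|_{H^1}\|u\|_{L^1}^{2/n}$. It implies
$\|e^{t\Delta_N}\|_{\cB(L^2,L^\infty)}\le Ct^{-n/4}$ for $0<t\le1$
\cite[Sect.\ 2.4]{Da89}. So the squared Hilbert--Schmidt norm of
$\chi_Be^{t\Delta_N}$ is at most $C|B|t^{-n/2}$, and
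$C\eps^{-1}|B|t^{-n/2}$ conditions ensure
$\|e^{t\Delta_N}u\|_B^2\le(\eps/2)\|u\|^2$. The spectral theorem gives
$\|u-e^{t\Delta_N}u\|^2\le t\|\nabla u\|^2$. Take $t=\eps h^2/2$.
\end{proof}

\begin{lemma}\label{l4.3}
Let $U\subseteq\R^n$ be open, let $s,\eps>0$, and let $B\subset U$ be
measurable with $\dist(B,\R^n\setminus U)>\sqrt n\,s$. Then
$\eps^{-1}s^{-n}|B|$ conditions on $u\in H^1(U)$ ensure
\[
\|u\|_B^2\le s^2\|\nabla u\|_U^2+2\eps\|u\|_U^2.
\]
\end{lemma}

\begin{proof}
Consider the cubes $q$ of a grid of mesh $s$ that meet $B$. They lie in $U$.
Require the mean $u_q$ to vanish whenever $|q\cap B|>\eps|q|$. Then for every
$q$,
\[
\|u\|_{q\cap B}^2\le2\|u-u_q\|_q^2+2|q\cap B|\,|u_q|^2
\le2\pi^{-2}s^2\|\nabla u\|_q^2+2\eps\|u\|_q^2.
\]
Sum over $q$.
\end{proof}

Next we use interior regularity.

\begin{lemma}\label{l4.4}
$(i)$ Let $U$ be an open rectangular box, $U'\Subset U$, and $0<t\le1$. Then
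$C(U,U')t^{-1/2}$ conditions on harmonic $u\in H^1(U)$ ensure
$\|u\|_{U'}\le t\|\nabla u\|_U$.

$(ii)$ For $0<s\le\rho$,
\[
N(s;\Om\setminus\Om_\rho)\le C(n)(\rho/s)^{1/2}\rho^{1-n}
\sup_{t\ge\rho}|\Om_t|/t.
\]
\end{lemma}

\begin{proof}
$(i)$ Choose a box $U''$ with $U'\subset U''\Subset U$. If $\int_Uu=0$, then
$\|u\|_{H^{2n}(U'')}\le C\|\nabla u\|_U$. The singular values of the embedding
$H^{2n}(U'')\hookrightarrow L^2(U'')$ are $O(j^{-2})$.

$(ii)$ For $k\ge0$, cover $\{2^k\rho\le d<2^{k+1}\rho\}$ by those cubes $q$ of
a grid of mesh $2^k\rho/(4\sqrt n)$ which meet it. The doubled cubes $2q$ lie
in $\{2^{k-1}\rho\le d<2^{k+2}\rho\}$. Hence they have bounded overlap, for
all $k$ together, and there are at most
$C(2^k\rho)^{1-n}\sup_{t\ge\rho}|\Om_t|/t$ of them at level $k$. By $(i)$ and
scaling, $C(2^k\rho/s)^{1/2}$ conditions ensure
$\|u\|_q\le cs\|\nabla u\|_{2q}$, where $c=c(n)$ is small enough to compensate
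for the overlap. Now sum, using $\sum_k2^{k(3/2-n)}<\infty$.
\end{proof}

The constant $c_n$ comes from the following model problem.

\begin{lemma}\label{l4.5}
Let $\eps,\delta\in(0,1/4)$, $Q=(0,1)^n$, and
$Q'=(\delta,1-\delta)^{n-1}\times(0,1/2)$. For all sufficiently small
$\varkappa>0$, $(1+\eps)c_n\varkappa^{1-n}$ conditions on harmonic
$u\in H^1(Q)$ ensure $\|u\|_{Q'}\le\varkappa\|\nabla u\|_Q$.
\end{lemma}

\begin{proof}
Write $u=u_0+u_1$, where $u_0$ minimizes the Dirichlet integral among the
functions with the same trace as $u$ on the face $x_n=0$. Then
$\|\nabla u\|_Q^2=\|\nabla u_0\|_Q^2+\|\nabla u_1\|_Q^2$, and
\[
u_0=\sum_{\xi\in\pi\mathbb{N}_0^{n-1}}a_\xi\cosh(|\xi|(1-x_n))
\prod_{j<n}\cos(\xi_jx_j).
\]
The summands are orthogonal in $L^2(Q)$, and so are their gradients. For the
summand with index $\xi\neq0$, the quotient
$\|\cdot\|_Q^2/\|\nabla\cdot\|_Q^2$ equals
\[
\frac1{2|\xi|^2}+\frac1{|\xi|\sinh(2|\xi|)}.
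\]
There are $(v_{n-1}+o(1))(k/2\pi)^{n-1}$ indices with $|\xi|\le k$. So, for
fixed $t\in(0,1)$ and $\varkappa\to0$,
$(c_n+o(1))((1-t)\varkappa)^{1-n}$ conditions ensure
$\|u_0\|_Q\le(1-t)\varkappa\|\nabla u_0\|_Q$.

The function $u_1$ is harmonic and has zero trace on $x_n=0$. Its odd
extension is harmonic in $Z$, and $Q'\Subset Z$. By Lemma
\ref{l4.4}\,$(i)$, $O(\varkappa^{-1/2})=o(\varkappa^{1-n})$ conditions ensure
$\|u_1\|_{Q'}\le t\varkappa\|\nabla u_1\|_Q$. Add the two estimates and choose
$t$ small in terms of $\eps$.
\end{proof}

\begin{theorem}\label{t4.6}
Assume Hypothesis \ref{h4.1}. Then $\lim_{h\downarrow0}h^{n-1}N(h)=c_nP$ if
and only if \eqref{NC} holds.
\end{theorem}

\begin{proof}[Proof of sufficiency]
Fix a small $\eps>0$. We choose $L,\eta,\delta,\varkappa,\tau$ in this order
and then let $h\downarrow0$. Constants $C$ depend only on $n$ and $P$. All
conditions are imposed on $u\in\cX$.

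By Lemma \ref{l4.4}\,$(ii)$ with $s=\eps h$ and $\rho=Lh$, there is an $L\ge1$
such that $\eps h^{1-n}$ conditions ensure
\begin{equation}\label{4.2}
\|u\|_{\Om\setminus\Om_{Lh}}^2\le\eps[u]_h^2.
\end{equation}
By \eqref{NC}, there is an $\eta\in(0,\eps)$ such that, for small $h$,
$\eps h^{1-n}$ conditions ensure
\begin{equation}\label{4.3}
\|u\|_{\Om_{\eta h}}^2\le\eps[u]_h^2.
\end{equation}
Put $\delta=\eps^2\eta^n/L$. Choose $\varkappa<1/(4L)$ so small that Lemma
\ref{l4.5} applies. Let $\tau=\varkappa\delta$, and define $r$ by
$(1-2\tau)r=h/\varkappa$.

With $\Phi_i$ as in Lemma \ref{lA.1}, the cubes
$Q_i=\Phi_i((\tau,1-\tau)^n)$ are disjoint and have side $h/\varkappa$. By
Lemma \ref{lA.2}\,$(ii)$, all but $o(r^{1-n})$ of them lie in $\Om$, and we
discard the others. Let $Q_i'\subset Q_i$ be the part corresponding to $Q'$.
It contains $\Phi_i((2\delta,1-2\delta)^{n-1}\times(\tau,1/2))$. Apply Lemma
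\ref{l4.5} in each $Q_i$. Since $r\ge h/\varkappa$ and $r^{n-1}m(r)\to P$, we
find that $(c_nP+C\eps)h^{1-n}$ conditions ensure
\begin{equation}\label{4.4}
\|u\|_{\bigcup_iQ_i'}^2\le h^2\|\nabla u\|^2.
\end{equation}

It remains to treat $B=\Om_{Lh}\setminus(\Om_{\eta h}\cup\bigcup_iQ_i')$. The
number $a=Lh/r$ is less than $1/4$ and independent of $h$. Lemma \ref{lA.2}
gives
\[
|B|\le m(r)r^n(4n\delta a+\tau)+o(r)\le C(\delta L+\tau/\varkappa)h+o(h)
\le C\eps^2\eta^nh+o(h).
\]
By Lemma \ref{l4.3} with $U=\Om$ and $s=\eta h/(2\sqrt n)$, therefore,
$C\eps h^{1-n}$ conditions ensure
\begin{equation}\label{4.5}
\|u\|_B^2\le2\eps[u]_h^2.
\end{equation}
Adding \eqref{4.2}--\eqref{4.5} yields
$\|u\|^2\le h^2\|\nabla u\|^2+4\eps[u]_h^2$, and so
$\|u\|\le(1+C\eps)h\|\nabla u\|$. Hence
$N((1+C\eps)h)\le(c_nP+C\eps)h^{1-n}$ for small $h$. Since $\eps$ was
arbitrary, Corollary \ref{c3.4} completes the proof.
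\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $h^{n-1}N(h)\to c_nP$. In particular, $J$ is compact. All limits
below are taken as $h,\eta\downarrow0$. Note that
$|\Om_{\eta h}|\le C\eta h$.

\emph{Step 1. For every $t>0$,
$h^{n-1}N(th;\Om\setminus\Om_{\eta h})\to c_nPt^{1-n}$.}
By rescaling $h$ and $\eta$ we may take $t=1$, and only the lower bound needs
proof. Let $E_h$ be as in Lemma \ref{l3.3}. Apply Lemma \ref{l4.3} to
$\widetilde v$, with $U=\R^n$, $s=\eps^{1/2}h$, and $\eps$ small in terms of
$\delta$. By \eqref{3.2}, $C_\delta'\eta h^{1-n}$ conditions on $v\in E_h$
ensure $\|v\|_{\Om_{\eta h}}^2\le(\delta/2)\|v\|^2$. If such a $v$ is nonzero,
\eqref{3.1} gives $\|v\|_{\Om\setminus\Om_{\eta h}}>h\|v\|_{H^1}$. Since
$\delta$ is arbitrary, the claim follows.

\emph{Step 2. For every $t>0$, $h^{n-1}N(th;\Om_{\eta h})\to0$.}
Again take $t=1$. If the claim fails, there are $\kappa>0$ and a sequence of
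pairs $(h,\eta)\to(0,0)$ along which
$N(h;\Om_{\eta h})\ge m=\lceil\kappa h^{1-n}\rceil$. Put
\[
A=h^{-2}J^*J,\qquad A_1=h^{-2}J^*\chi_{\Om\setminus\Om_{\eta h}}J.
\]
Then $A\ge A_1+\Pi$ for an orthogonal projection $\Pi$ of rank $m$. Order
eigenvalues decreasingly. By our assumption and Step 1, for each $s>0$ the
eigenvalues of both $A$ and $A_1$ with index $\lceil sh^{1-n}\rceil$ converge
to $g(s)=(c_nP/s)^{2/(n-1)}$. In particular, there is a $\beta$, depending
only on $\kappa,n,P$, such that eventually $A_1$ has at most $m/2$ eigenvalues
above $\beta$.

Fix $b>0$ and put $p=\lceil bh^{1-n}\rceil$. Choose a subspace of $\cX$ of
dimension $p+m$ which contains the range of $\Pi$ and the first $p$
eigenvectors of $A_1$. Let $X$ be the compression of $A_1$ to it. Put
$Y=(I+X)^{-1}$ and $f(x)=x/(1+x)$. Then
\[
\tr f(X+\Pi)-\tr f(X)=\tr\big(Y\Pi(I+\Pi Y\Pi)^{-1}\Pi Y\big)
\ge\frac12\tr(\Pi Y^2)\ge\frac{m}{4(1+\beta)^2}.
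\]
The last inequality holds because $Y^2\ge(1+\beta)^{-2}(I-\Pi')$ for an
orthogonal projection $\Pi'$ of rank at most $m/2$. By the min-max principle,
\[
\sum_{j\le p+m}f(\lambda_j(A))\ge\sum_{j\le p}f(\lambda_j(A_1))
+\frac{m}{4(1+\beta)^2}.
\]
Multiply by $h^{n-1}$ and use bounded convergence. This gives
\[
\int_b^{b+\kappa}f(g(s))\,ds\ge\frac{\kappa}{4(1+\beta)^2},
\]
which is false for large $b$.

\emph{Step 3.} Let $0<\eps<1\le L$. Write $u\in H^1(\Om)$ as $v+u_0$, where
$v=\ga_Du$. We require
\[
\|v\|\le Lh\|v\|_{H^1},\qquad
\|v\|_{\Om_{\eta h}}\le\eps h\|v\|_{H^1},\qquad
\|u_0\|_{\Om_{\eta h}}\le\eps L^{-1}[u_0]_h.
\]
The first inequality costs $N(Lh)$ conditions. The second costs $o(h^{1-n})$
by Step 2. The third costs $O(\eta)h^{1-n}$, by Lemma \ref{l4.3} applied to
the zero extension of $u_0$. Since $\ga_D$ is bounded,
$h\|v\|_{H^1}\le C[u]_h$ with $C=C(\Om)$, and hence
$[u_0]_h\le[u]_h+[v]_h\le CL[u]_h$. Thus
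$\|u\|_{\Om_{\eta h}}\le C\eps[u]_h$, and
\[
\limsup h^{n-1}\fn(h,C^2\eps^2;\Om_{\eta h})\le c_nPL^{1-n}.
\]
Letting $L\to\infty$ proves \eqref{NC}.
\end{proof}

\section{Weyl Asymptotics in Krein's Resolvent Formula}\label{s5}

We now come to the principal results, starting with general open sets.

\begin{theorem}\label{t5.1}
Assume Hypotheses \ref{h2.1} and \ref{h2.2}, and let $\Theta$ be compact. Then
the Krein formula \eqref{1.1} holds, and
\begin{equation}\label{5.1}
\liminf_{\lambda\downarrow0}\lambda^{(n-1)/2}\cN(\lambda;K(z))\ge c_nP.
\end{equation}
In particular, $s_j(K(z))=O(j^{-2/(n-1)})$ is possible only if $\Om$ has
finite perimeter. Under Hypothesis \ref{h4.1}, one has
\begin{equation}\label{5.2}
\lim_{\lambda\downarrow0}\lambda^{(n-1)/2}\cN(\lambda;K(z))=c_nP
\end{equation}
if and only if \eqref{NC} holds. The Sobolev inequality \eqref{4.1} is
sufficient for this.
\end{theorem}

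\begin{proof}
Formula \eqref{1.1} is Theorem \ref{t2.3}. If $J$ is not compact, then by
Lemma \ref{l2.5} both $N(h)$ and $\cN(h^2;K(z))$ are infinite for small $h$.
In that case \eqref{5.1} is trivial, \eqref{5.2} fails under Hypothesis
\ref{h4.1}, and so does \eqref{NC} by Theorem \ref{t4.6}.

Let $J$ be compact. Then \eqref{5.1} follows from \eqref{2.4} and Corollary
\ref{c3.4}. For $P<\infty$ these two results also show that \eqref{5.2} is
equivalent to $h^{n-1}N(h)\to c_nP$. Now apply Theorem \ref{t4.6} and Lemma
\ref{l4.2}.
\end{proof}

Hypothesis \ref{h4.1} reduces to $P<\infty$ as soon as the complement of $\Om$
is thick, in the sense that for some $\alpha>0$,
\begin{equation}\label{5.3}
|B(x,r)\setminus\Om|\ge\alpha r^n,\quad x\in\dOm,\ 0<r\le1
\end{equation}
(Lemma \ref{lA.4}). For such sets, therefore, \eqref{5.2} holds with a finite
limit exactly when $P<\infty$ and \eqref{NC} is satisfied. In the following
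class no further condition is needed.

\begin{hypothesis}\label{h5.2}
Assume \eqref{4.1}, \eqref{5.3}, and $|B(x,r)\cap\Om|\ge\alpha r^n$ for all
$x\in\dOm$ and $0<r\le1$.
\end{hypothesis}

Bounded John domains satisfy \eqref{4.1} \cite{Bo88} and contain interior
corkscrew balls. So Hypothesis \ref{h5.2} holds for every bounded John domain
with \eqref{5.3}. This includes all bounded NTA domains in the sense of
\cite{JK82}, and hence all bounded Lipschitz domains.

\begin{theorem}\label{t5.3}
Assume Hypotheses \ref{h2.2} and \ref{h5.2}. Then the operator $K(z)$ in the
Krein formula \eqref{1.1} is compact, and
\begin{equation}\label{5.4}
\cN(\lambda;K(z))\approx\lambda^{-n/2}\big|\Om_{\sqrt\lambda}\big|
\quad\text{as }\lambda\downarrow0.
\end{equation}
If $\Theta$ is compact, then
\begin{equation}\label{5.5}
\lim_{j\to\infty}j\,s_j(K(z))^{(n-1)/2}=c_n\cH^{n-1}(\dOm)\in(0,\infty].
\end{equation}
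In particular, \eqref{5.5} holds under the hypotheses of
\cite[Theorem 4.16]{GM08}.
\end{theorem}

\begin{proof}
Put $\omega(h)=h^{-n}|\Om_h|$ for $0<h\le1$. By Lemma \ref{l4.2}, Lemma
\ref{l4.4}\,$(ii)$, and Lemma \ref{lA.5}, $C\omega(h)$ conditions on
$u\in\cX$ ensure
\[
\|u\|_{\Om_h}^2\le\tfrac14[u]_h^2,\qquad
\|u\|_{\Om\setminus\Om_h}\le\tfrac h2\|u\|_{H^1}.
\]
Together these give $\|u\|\le h\|\nabla u\|$. So $N(h)\le C\omega(h)$, and $J$
is compact.

For each $x\in\dOm$, some $r$-cube contains $B(x,r/2)$. Concentric dilates of
these cubes, by a factor depending only on $n$, cover $\Om_r$. Thus there are
at least $c\,\omega(r)$ of them, and Lemma \ref{l3.2} gives
$N(cr)\ge c'\omega(r)$. By Lemma \ref{lA.5}, $\omega(h)\ge ch^{1-n}$, and
$\omega(th)\approx\omega(h)$ as $h\downarrow0$ for each fixed $t>0$. Hence
$N(h)\approx\omega(h)$, and \eqref{2.3} yields \eqref{5.4}.

By the two density bounds, $\dOm$ coincides with the measure-theoretic
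boundary of $\Om$. The theorems of De Giorgi and Federer
\cite[Sects.\ 5.7, 5.8, 5.11]{EG92} then give $P=\cH^{n-1}(\dOm)$, finite or
not. If $P=\infty$, \eqref{5.2} follows from \eqref{5.1}. If $P<\infty$,
Hypothesis \ref{h4.1} holds by Lemma \ref{lA.4}, and \eqref{5.2} follows from
Theorem \ref{t5.1}. In both cases \eqref{5.2} implies \eqref{5.5}. The last
assertion follows from Remark \ref{r2.4}.
\end{proof}

For example, \eqref{5.4} gives $s_j(K(z))\approx j^{-2/D}$ whenever
$|\Om_r|\approx r^{n-D}$. For the von Koch snowflake, $D=\log4/\log3$.

\begin{remark}\label{r5.4}
None of the assumptions leading to \eqref{5.2} can simply be omitted.

$(i)$ Let $\Om$ be a bounded union of infinitely many balls with disjoint
closures and radii satisfying $\sum_kr_k^{n-1}<\infty$. Hypothesis \ref{h4.1}
holds by dominated convergence. The characteristic functions of the balls
belong to $\cX$, so neither $J$ nor $K(z)$ is compact. Here \eqref{NC} fails.

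$(ii)$ Let $\Om$ be the unit ball with its equatorial disk removed, and
$\Theta=0$. Then \eqref{4.1} and \eqref{NC} hold. Theorem \ref{t5.3}, applied
to the two half-balls, shows that the limit in \eqref{5.2} is
$c_n(P+2v_{n-1})$. Here Hypothesis \ref{h4.1} fails.

$(iii)$ Let $\Om$ be Lipschitz and $\Theta=\theta I$ in $\cX$, with
$\theta>0$. The proof of \eqref{2.4}, with $M_0=(1+\theta)^{-1}I$, shows that
the limit is $(1+\theta)^{-(n-1)/2}c_nP$. Here $\Theta$ is not compact.

When Hypothesis \ref{h4.1} fails, we do not characterize equality in
\eqref{5.1}. We also do not treat variable principal coefficients, which are
allowed in \cite{Gr14}.
\end{remark}

We end with the sources of our methods and some related results. The reduction
of a resolvent difference to a variational problem on solutions goes back to
Birman \cite{Bi62}. The use of bracketing, with errors of small rank and small
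norm discarded, follows Birman and Solomyak \cite{BS79}. Comparison with a
half-space at almost every boundary point was used for heat traces and Riesz
means on Lipschitz domains by Brown \cite{Br93} and by Frank and Larson
\cite{FL25}. Weyl's law for the Steklov problem, which concerns the middle
factor of \eqref{1.1} alone, was proved on Lipschitz domains by Karpukhin,
Lagac\'e, and Polterovich \cite{KLP23} for $n=2$, and by Rozenblum \cite{Ro23}
in general. Rozenblum \cite{Ro24} treats the difference of two Robin
resolvents with rough Robin coefficients, which is of smaller order than
$K(z)$. We are not aware of an earlier proof of \eqref{5.5} for arbitrary
Lipschitz domains, even for $\Theta=0$ and $V=0$.

\appendix
\section{Sets of Finite Perimeter and Their Boundary Layers}\label{sA}

We use the following facts from \cite[Ch.\ 5]{EG92}. The perimeter in an open
set is lower semicontinuous under $L^1$-convergence, and the relative
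isoperimetric inequality holds in balls. If $P<\infty$, the measure
$\sigma=|\nabla\chi_\Om|$ is the restriction of $\cH^{n-1}$ to the reduced
boundary $\partial^*\Om$. Up to a null set, $\partial^*\Om$ is a countable
union of compact subsets of $C^1$-hypersurfaces, to which the inner normal
$\nu$ is orthogonal. At each $y\in\partial^*\Om$, the sets $(\Om-y)/r$
converge in $L^1_{\rm loc}$ to $\{x\,|\,x\cdot\nu(y)>0\}$ as $r\downarrow0$.

\begin{lemma}\label{lA.1}
Let $P<\infty$. For small $r>0$ there are similarities
$\Phi_1,\dots,\Phi_{m(r)}$ of ratio $r$ such that the boxes $\Phi_i(Z)$ are
disjoint, $r^{n-1}m(r)\to P$, and
\begin{equation}\label{A.1}
\max_i\big|(Z\cap\Phi_i^{-1}(\Om))\triangle Z^+\big|\le\theta(r),
\quad\text{where }0<\theta(r)\to0\text{ as }r\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. By Egorov's theorem and inner regularity, there are
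finitely many disjoint compact sets $F_l\subset\partial^*\Om$, of total
measure at least $P-\eps$, and unit vectors $e_l$ with these properties: $F_l$
lies in a $C^1$-graph over $e_l^\perp$ with normal $\nu$ on $F_l$,
$|\nu-e_l|\le\eps$ on $F_l$, and the convergence of $(\Om-y)/r$ on a fixed
large ball is uniform for $y\in F_l$. The projection $\pi_lF_l$ onto
$e_l^\perp$ has measure between $(1-\eps)\sigma(F_l)$ and $\sigma(F_l)$.

Tile $e_l^\perp$ by cubes of side $(1+C\eps)r$. For each tile meeting
$\pi_lF_l$, choose $y\in F_l$ above it. Place a box $\Phi(Z)$ with its center
at the point of $y+\nu(y)^\perp$ above the center of the tile, with last axis
$\nu(y)$, and with the other axes within $C'\eps$ of those of the tiling. For
a suitable $C=C(n)$, the box projects into the tile and lies in $B(y,Cr)$.

Thus the boxes are disjoint for small $r$, and \eqref{A.1} holds. Since
$\pi_lF_l$ is compact, it meets $(|\pi_lF_l|+o(1))((1+C\eps)r)^{1-n}$ tiles.
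Now let $\eps$ tend to zero sufficiently slowly as $r\downarrow0$.
\end{proof}

\begin{lemma}\label{lA.2}
Assume Hypothesis \ref{h4.1}, and fix $a,\tau\in(0,1/2)$. Then, as
$r\downarrow0$:

$(i)$ $\big|\Om_{ar}\setminus\bigcup_i\Phi_i((0,1)^{n-1}\times(0,a))\big|
=o(r)$.

$(ii)$ $\Phi_i((\tau,1-\tau)^n)\subset\Om$ for all but $o(r^{1-n})$ indices
$i$.
\end{lemma}

\begin{proof}
By \eqref{A.1}, each point of $(0,1)^{n-1}\times\{0\}$ is within distance
$\rho=C\theta(r)^{1/n}$ of the complement of $\Phi_i^{-1}(\Om)$. Hence
$\Om\cap\Phi_i((0,1)^{n-1}\times(0,a-\rho))\subset\Om_{ar}$. These sets have
total measure at least $m(r)r^n(a-\rho-\theta(r))=Par-o(r)$. Since
$|\Om_{ar}|=Par+o(r)$, this proves $(i)$.

Suppose that $\Phi_i((\tau,1-\tau)^n)$ contains a point $x\notin\Om$. Then
$\Om\cap B(x,\tau r/2)$ lies in $\Phi_i(Z^+)$ and in the set of $(i)$ for
$a=\tau/2$. Its measure is at least $(c\tau^n-\theta(r))r^n$. So $(ii)$
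follows from $(i)$.
\end{proof}

\begin{lemma}\label{lA.3}
Let $b(r)$ be the number of $r$-cubes $Q$ with $|Q\cap\Om|\ge r^n/2$ and
$|Q\setminus\Om|\ge r^n/2$. Then
$P\le C\liminf_{r\downarrow0}r^{n-1}b(r)$.
\end{lemma}

\begin{proof}
Let $G_r$ be the union of the cells of the grid $r\Z^n$ in which $\Om$ has
density greater than $1/2$. By Lebesgue's differentiation theorem,
$G_r\to\Om$ in $L^1$. Each face of $\partial G_r$ separates two cells which
together lie in one of the $b(r)$ cubes. So $G_r$ has perimeter at most
$Cr^{n-1}b(r)$, and lower semicontinuity applies.
\end{proof}

\begin{lemma}\label{lA.4}
If $P<\infty$ and \eqref{5.3} holds, then $|\Om_\rho|/\rho\to P$ as
$\rho\downarrow0$.
\end{lemma}

\begin{proof}
The functions $\min(d/\rho,1)$ converge to $\chi_\Om$ in $L^1$, and their
total variation is at most $|\Om_\rho|/\rho$. Hence
$\liminf|\Om_\rho|/\rho\ge P$.

Fix a small $\delta$. Put $r=8\rho/\delta$ and
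$Z_\delta=\{x\in Z\,|\,\dist(x,\partial Z)>\delta\}$. By \eqref{5.3} and
\eqref{A.1}, the points of $\Phi_i^{-1}(\dOm)\cap Z_{\delta/2}$ satisfy
$x_n\le o(1)$, uniformly in $i$. Using \eqref{A.1} again in the lower half of
$Z$, we get
\[
\Big|\Om_\rho\cap\bigcup_i\Phi_i(Z_\delta)\Big|
\le m(r)\big(r^{n-1}\rho+o(r^n)\big)=P\rho+o(\rho).
\]

For each remaining point of $\Om_\rho$ choose a nearest boundary point, and
take a maximal $\rho$-separated family among these boundary points $y$. The
balls $B(y,2\rho)$ cover the rest of $\Om_\rho$, have bounded overlap, and do
not meet $\bigcup_i\Phi_i(Z_{2\delta})$. By \eqref{5.3} and the relative
isoperimetric inequality,
$|\Om\cap B(y,2\rho)|\le C\rho\,\sigma(B(y,2\rho))$. By \eqref{A.1} and lower
semicontinuity,
$\sigma(\Phi_i(Z_{2\delta}))\ge((1-4\delta)^{n-1}-o(1))r^{n-1}$, uniformly in
$i$. So the rest of $\Om_\rho$ has measure at most $C\delta P\rho+o(\rho)$,
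with $C$ independent of $\delta$. Let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lA.5}
Under Hypothesis \ref{h5.2}, $|\Om_t|/t\le C|\Om_h|/h$ for $0<h\le1$ and
$t\ge h$.
\end{lemma}

\begin{proof}
Let $t\le1$, $x\in\dOm$, and $B=B(x,t)$. We claim that
$|\Om_h\cap B|\ge cht^{n-1}$. This is clear if
$|\Om_h\cap B|\ge\alpha t^n/2$. Otherwise $f=\min(d/h,1)$ takes each of the
values $0$ and $1$ on a subset of $B$ of measure at least $\alpha t^n/2$. The
$L^1$-Poincar\'e inequality then gives
\[
h^{-1}|\Om_h\cap B|\ge\int_B|\nabla f|\ge ct^{n-1}.
\]
Sum the claim over a maximal $2t$-separated subset of $\dOm$, which has at
least $ct^{-n}|\Om_t|$ points. For $t>1$, use
$|\Om_t|/t\le|\Om|\le C|\Om_1|$.
\end{proof}

\end{document}
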